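\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gen}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{\MakeUppercase{Notes on Mixing Without Reversibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how quickly a Markov chain can mix if each step updates a
uniformly random vertex of an $n$-vertex bounded-degree graph by a local
rule that need not be reversible. The answer is $\Theta(n\log\log n)$
steps, whereas reversible rules are known to need $\Omega(n\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

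Let $G=(V,E)$ be a graph whose $n$ vertices we call \emph{sites}, and let
$Q$ be a finite set of \emph{spins}. A \emph{configuration} $x\in Q^V$
assigns a spin to each site. Every site $v$ has an update rule, which is
a distribution $\kappa_v(x,\cdot)$ on $Q$ that depends on $x$ only
through the spins of $v$ and its neighbours. In one step, we pick a site
uniformly at random and redraw its spin according to its rule. The
resulting Markov chain, run on a set $\X\subseteq Q^V$ that it cannot
leave, is a \emph{local dynamics} on $G$ if it is irreducible and
aperiodic and every site takes at least two different spins in $\X$. (The
last condition forbids padding $G$ with sites that never change.) We
write $\pi$ for the stationary distribution. The \emph{mixing time}
$\tau$ is the least number of steps after which the chain is within total
variation distance $1/4$ of $\pi$, from every start in $\X$. Our subject
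is how small $\tau$ can be.

It takes about $n\ln n$ steps to update every site, but a chain can mix
before that has happened, so coupon collecting alone gives no lower
bound. Hayes and Sinclair~\cite{hs} introduced the framework above with
one more assumption, that the rules are reversible with respect to $\pi$.
They proved that then $\tau\in\Omega(n\log n)$ on every graph of bounded
degree, and they showed that the bound on the degree is needed. Ding and
Peres~\cite{dp} removed it for the ferromagnetic Ising model.

This leaves the question of whether reversibility is needed. Giving it up
is a well-known way to accelerate a Markov chain~\cite{clp,dhn}, and the
proof in~\cite{hs} relies on the spectral theorem for reversible chains.
Bounds of the same order are known for particular non-reversible systems,
such as those of Stauffer and Vavtar~\cite{sv}. As far as we know, for
general local dynamics on bounded-degree graphs there has been neither a
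superlinear lower bound nor an example with $\tau\in o(n\log n)$.

\subparagraph{Our results.}
We show that the theorem of Hayes and Sinclair is false without
reversibility, and we find the bound that replaces it. Let $D$ denote the
diameter of $G$ and let $\Delta\ge2$ be an upper bound on its degrees.

\begin{enumerate}
\item In Theorem~\ref{thm:diameter} we show that every connected graph
has a local dynamics with $\tau\le n(\ln D+5)$.

The stationary distribution of this dynamics gives one configuration
probability at least $1/2$. Among such dynamics the bound is
asymptotically optimal on every bounded-degree graph: in
Theorem~\ref{thm:concentrated} we show that they all have
$\tau\ge n(\ln D-\ln\ln D-O(1))$.

\item Two spins are enough to beat $n\log n$. In Theorem~\ref{thm:binary}
we give, for every $n\ge2$, a two-spin local dynamics on an $n$-vertex
graph with $\Delta=7$ and $\tau\le n(\ln\ln n+5)$.

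\item In Theorem~\ref{thm:lower} we show that, for fixed $\Delta$ and
large $n$, \emph{every} local dynamics has
\[
   \tau\ge \frac{n\ln\ln n}{23\Delta}\enspace.
\]
Nothing is assumed about the number of spins, the sizes of the transition
probabilities, or the form of $\pi$.

\item Consequently, on every bounded-degree graph of polylogarithmic
diameter, the fastest local dynamics has $\tau\in\Theta(n\log\log n)$
(see Corollary~\ref{cor:main}). This includes all bounded-degree
expanders and complete binary trees.
\end{enumerate}

The main tool for the upper bounds is Lemma~\ref{lem:generic}, which
builds a dynamics in which any site can be excited, but only a few can be
excited at once. Keeping the excited sites few by hard constraints is
also how Hayes and Sinclair obtain their fast examples on graphs of
unbounded degree. Here one-way moves enforce such a constraint with
bounded degree.

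The general lower bound shows that a very fast dynamics must be of this
kind. We use analyticity in time to prove that few of its sites are
excited in a typical configuration (Lemma~\ref{lem:few}). We then use the
fast mixing itself to build a configuration in $\X$ with too many excited
sites (Lemma~\ref{lem:plant}).

Our fast chains are extremal examples and are not meant as samplers. For
dynamics with $\X=Q^V$, Theorem~\ref{thm:lower} gives
$\tau\in\Omega(n\log\log n)$, and we do not know whether
$\tau\in o(n\log n)$ is possible when the degree is bounded.

Section~\ref{sec:prelim} collects the facts we need about continuous time
and about smooth functions. Section~\ref{sec:generic} proves the generic
upper bound, which Sections~\ref{sec:diameter} and~\ref{sec:binary}
apply. Sections~\ref{sec:concentrated} and~\ref{sec:general} contain the
matching lower bounds.

Throughout, $n\ge2$, $\|\cdot\|$ is the total variation norm, and $\dist$
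is distance in $G$, with $\dist(v,\emptyset)=\infty$. Constants hidden in
asymptotic notation may depend on $\Delta$.

\section{Preliminaries}\label{sec:prelim}

A \emph{move} is a change of the spin at one site that the rule of this
site makes with positive probability. Moves never lead out of $\X$, and
whether a move at $v$ is available depends only on the spins of $v$ and
its neighbours. At most $1+\Delta+\dots+\Delta^r\le\Delta^{r+1}$ sites
lie within distance $r$ of a given site.

For the lower bounds we work in continuous time. Give each site an
independent Poisson clock of rate $1$, and attach an independent uniform
mark from $[0,1]$ to each ring. When the clock of $v$ rings, we use the
mark to redraw the spin of $v$. Call this process $(X_t)_{t\ge0}$, and
let $P_t(x,\cdot)$ be the distribution of $X_t$ when $X_0=x$.

Put $T=1+\tau/n$, and suppose that $n\ge100$ and $\tau\le n\ln n$. The
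number of rings up to time $T$ is Poisson with mean $\tau+n$. By
Chebyshev's inequality, it is less than $\tau$ with probability at most
$(\tau+n)/n^2\le1/12$. Since the distance of the discrete chain from
$\pi$ never increases,
\begin{equation}\label{eq:mixed}
   \|P_t(x,\cdot)-\pi\|\le1/3
   \qquad\text{for all $x\in\X$ and $t\ge T$}\enspace.
\end{equation}

For $F\subseteq V$, let $(X^F_t)$ be the process that has the same start,
clocks and marks as $(X_t)$ but ignores all rings at sites of $F$. It
stays in $\X$ and keeps its initial spins on $F$. The next lemma says
that freezing $F$ is unlikely to be felt far away. It is the disagreement
percolation bound of~\cite[Lemma~3.1]{hs}, and it rests on the same count
of paths that limits the height of a first-passage percolation tree
in~\cite[Section~3]{ddfmmr}.

\begin{lem}\label{lem:cone}
Let $r\ge1$ be an integer, let $t\ge0$, and let $\eta=(e\Delta t/r)^r$.
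\begin{enumerate}
\item[(a)] With probability at least $1-|F|\eta$, we have
$X_t(w)=X^F_t(w)$ for all $w$ with $\dist(w,F)\ge r$.
\item[(b)] If $\dist(w,F)\ge r$, then $\Pr\{X_t(w)\ne X^F_t(w)\}\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a path \emph{fast} if the clocks of its vertices ring at increasing
times in $[0,t]$, in the order of the path. For a path with $r$ vertices,
this has the same probability as the event that a sum of $r$ independent
exponential random variables of mean $1$ is at most $t$. That probability
is at most $t^r/r!\le(et/r)^r$.

Suppose that $X_t(w)\ne X^F_t(w)$. The clock of $w$ rings at the first
time the two processes differ at $w$. If $w\notin F$, both apply the same
rule with the same mark, so they already differed at a neighbour of $w$.
Repeating the argument at that neighbour, we find a fast path
$v_0,\dots,v_k=w$ with $v_0\in F$. If $\dist(w,F)\ge r$, then $k\ge r$.
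Part (a) follows from the union bound over the at most $|F|\Delta^r$
choices for $v_1,\dots,v_r$. Part (b) follows from the union bound over
the at most $\Delta^r$ choices for the last $r$ vertices.
\end{proof}

An analytic function that is very small on one interval must be small on
the intervals next to it. We need the following quantitative form of this
classical principle, whose elementary proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:extrapolate}
Let $M\ge1$, and let $g\colon[0,\infty)\to\mathbb R$ be a smooth function
with $|g^{(q)}(t)|\le M^q q!$ for all $q\ge1$ and $t\ge0$. Let $T>0$, let
$J=\lceil 8MT\rceil$, and let $k$ be a positive integer. If
$|g|\le2^{-k4^J}$ on $[T,T+1]$, then $|g(0)|\le2^{-k}$.
\end{lem}

\section{A switching process on a tree and a generic upper bound}
\label{sec:generic}

We first describe a process on an auxiliary tree, and then show how any
graph onto which this tree can be suitably mapped inherits a fast local
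dynamics. The next two sections only have to choose the tree.

Let $R$ be a rooted ordered tree of height $h$ whose nodes are numbered
$1,\dots,N$ level by level, from left to right. Let $\psi(j)$ be the
parent of node $j\ge2$. Then $\psi(j)<j$ and $\psi$ is nondecreasing.
Each node is either \emph{lit} or \emph{dark}. A lit node may always be
switched to dark. A dark node $i$ may be switched to lit provided that
\begin{enumerate}
\item[(i)] $i=1$ or node $i-1$ is lit;
\item[(ii)] $i\le2$ or node $i-2$ is dark; and
\item[(iii)] all children of $i$ are dark.
\end{enumerate}
Conditions (i) and (ii) let a light crawl through the nodes in order.
Condition (iii) makes it inspect the next level as it goes, so it cannot
come within one level of a light ahead of it.

\begin{lem}\label{lem:lights}
Start with all nodes dark. After any sequence of allowed switches, each
level of $R$ has at most two lit nodes. Moreover, for each node $i$, some
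sequence of allowed switches leaves $i$ as the only lit node.
\end{lem}

\begin{proof}
We show that the following always holds:
\begin{equation}\label{eq:invariant}
   \text{if $a$ and $b$ are lit and $b\ge a+2$, then $\psi(b)>a$.}
\end{equation}
Darkening a node preserves \eqref{eq:invariant}. Suppose that we light
node $i$. There are two kinds of new pairs to check.

First let $b\ge i+2$ be lit. Then $\psi(b)\ge i$. This is trivial if
$i=1$, and otherwise it follows from (i) and \eqref{eq:invariant} applied
to $i-1$ and $b$. By (iii), $\psi(b)\ne i$, so $\psi(b)>i$.

Next let $a\le i-2$ be lit. By (ii), $a\le i-3$, and by (i), node $i-1$
is lit. Applying \eqref{eq:invariant} to $a$ and $i-1$ gives
$\psi(i)\ge\psi(i-1)>a$. This proves \eqref{eq:invariant}.

If $a<b$ are on the same level, then $\psi(b)<a$. So any two lit nodes on
one level are consecutive, and there are at most two of them.

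For the second claim, we begin by lighting node $1$. Whenever $i<N$ is
the only lit node, we may light $i+1$ and then darken $i$.
\end{proof}

A \emph{placement} of $R$ on $G$ is a map $\varphi$ from the nodes of $R$
onto $V$ such that $\varphi(i)$ and $\varphi(j)$ are equal or adjacent
whenever $|i-j|\le2$ or $i=\psi(j)$. Its \emph{load} is the largest
number of nodes placed at one site.

\begin{lem}\label{lem:generic}
Suppose that a tree of height $h$ has a placement of load $\ell$ on $G$.
Then $G$ has a local dynamics with $2^\ell$ spins such that
$\tau\le n(\ln(h+1)+3.7)$ and $\pi(z)\ge7/8$ for some configuration $z$.
\end{lem}

\begin{proof}
Let $b=2(h+1)$ and $p=1/(10\ln(8b))$, so that $p\le1/10$. The spin of a
site is an $\ell$-bit string that records which of the nodes placed there
are lit, with unused bits equal to zero. A site is updated as follows.
With probability $1-p$, all its nodes become dark. With probability $p$,
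we pick one of its nodes uniformly at random and switch it if this is
allowed. The rule is local by the definition of a placement.

Let $z$ be the configuration with all nodes dark, and let $\X$ consist of
the configurations reachable from $z$. The chain can return to $z$ from
anywhere and can stay there, so it is irreducible and aperiodic. By
Lemma~\ref{lem:lights}, every site takes at least two spins in $\X$, and
no configuration in $\X$ has more than $b$ lit nodes.

Let $Y_k$ be the number of lit nodes after $k$ steps. In the next step,
each lit node goes dark with probability at least $(1-p)/n$. By (i), at
most $Y_k+1$ dark nodes can be lit, each with probability at most $p/n$.
Therefore
\[
   \E[Y_{k+1}]\le\Bigl(1-\frac{1-2p}{n}\Bigr)\E[Y_k]+\frac pn\enspace,
\]
and so, from every start in $\X$,
\[
   \Pr\{Y_k\ne0\}\le\E[Y_k]\le be^{-(1-2p)k/n}+\frac{p}{1-2p}
   \le be^{-(1-2p)k/n}+\frac18\enspace.
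\]
Letting $k\to\infty$ gives $\pi(z)\ge7/8$. For $k\ge n\ln(8b)/(1-2p)$,
the chain is at $z$ with probability at least $3/4$, so it is within
distance $1/4$ of $\pi$. Since $1/(1-2p)\le1+4p$,
\[
   \tau\le n(\ln(8b)+0.4)+1\le n(\ln(h+1)+3.7)\enspace.\qedhere
\]
\end{proof}

\section{An upper bound in terms of diameter}\label{sec:diameter}

We now place a shallow tree on an arbitrary connected graph. The
placement makes a light explore $G$ by a series of depth-first searches,
each going one level deeper than the last.

\begin{lem}\label{lem:placement}
If $G$ is connected and has diameter $D$, then some tree of height at
most $D+1$ has a placement on $G$ of load at most $2(\Delta+1)(D+1)+1$.
\end{lem}

\begin{proof}
Let $B$ be a breadth-first spanning tree of $G$ with root $s$. We define
words $U_0,\dots,U_D$ whose letters are sites. The word $U_0$ is $s$. To
get $U_{d+1}$ from $U_d$, replace each letter $u$ that has depth $d$ in
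$B$ by the block
\[
   u\,c_1\,u\,c_2\,u\cdots u\,c_k\,u\enspace,
\]
where $c_1,\dots,c_k$ are the children of $u$ in $B$. Every other letter
stays as it is and counts as a block of length one, as does $u$ when
$k=0$.

By induction, $U_d$ begins and ends with $s$, its consecutive letters are
adjacent in $G$, and its letters are exactly the sites of depth at most
$d$. A site of depth $d$ occurs in it once, and no site occurs more than
$\Delta+1$ times.

We build $R$ as follows. The root is placed at $s$. For $0\le d\le D$,
level $d+1$ has two consecutive nodes for each letter of $U_d$, both
placed at that letter. The two nodes on level $1$ are children of the
root. For $d<D$, the nodes that come from a block of $U_{d+1}$ are
children of the first of the two nodes of the letter of $U_d$ that this
block replaced. Blocks appear in the same order as the letters they
replace, so $R$ is an ordered tree of height $D+1$.

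Each letter of a block is equal or adjacent to the letter it replaced, so
a node and its parent are placed at equal or adjacent sites. The sites of
nodes $2,\dots,N$ spell the word $U_0U_1\cdots U_D$ with every letter
doubled, and nodes $1$, $2$ and $3$ are all placed at $s$. Hence nodes
whose numbers differ by at most two are also placed at equal or adjacent
sites. Every site occurs in $U_D$, and the bound on the load follows from
the count of occurrences above.
\end{proof}

\begin{thm}\label{thm:diameter}
Every connected $n$-vertex graph of diameter $D$ has a local dynamics
such that $\tau\le n(\ln D+5)$ and $\pi(z)\ge7/8$ for some configuration
$z$. Its spins are strings of at most $2(\Delta+1)(D+1)+1$ bits.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lem:generic} and~\ref{lem:placement}, and use
$\ln(D+2)\le\ln D+\ln3$.
\end{proof}

\section{An upper bound with two spins}\label{sec:binary}

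The number of spins in Theorem~\ref{thm:diameter} grows with $D$. If we
may choose the graph, then one bit per site suffices.

\begin{thm}\label{thm:binary}
For every $n\ge2$, there is an $n$-vertex graph of maximum degree at most
$7$ that has a local dynamics with two spins and $\tau\le n(\ln\ln n+5)$.
\end{thm}

\begin{proof}
Let $R$ be the binary tree on $\{1,\dots,n\}$ with
$\psi(j)=\lfloor j/2\rfloor$. Its height is $h=\lfloor\log_2n\rfloor$, so
$h+1\le3\ln n$. Let $G$ be the graph on $\{1,\dots,n\}$ that joins $i$ to
those of
\[
   i-2,\quad i-1,\quad i+1,\quad i+2,\quad
   \lfloor i/2\rfloor,\quad 2i,\quad 2i+1
\]
that lie in this set. The identity map is a placement of load $1$, so
Lemma~\ref{lem:generic} applies.
\end{proof}

The rule in this example is short enough to state directly. When site $i$
is picked, a $1$ always becomes a $0$. A $0$ becomes a $1$ with
probability $p$, provided that site $i-1$ holds a $1$ (or $i=1$) and none
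of the sites $i-2$, $2i$ and $2i+1$ does.

\section{Lower Bounds for Concentrated Dynamics}\label{sec:concentrated}

We turn to lower bounds, beginning with dynamics whose stationary
distribution is concentrated on one configuration. For these,
Theorem~\ref{thm:diameter} has the right leading term on every
bounded-degree graph.

\begin{thm}\label{thm:concentrated}
For every $\Delta$ there is a constant $C$ such that the following holds.
Let $G$ be a connected $n$-vertex graph with maximum degree at most
$\Delta$ and diameter $D\ge3$. If a local dynamics on $G$ has
$\pi(z)\ge1/2$ for some $z$, then $\tau\ge n(\ln D-\ln\ln D-C)$.
\end{thm}

Given a reference configuration $z$, a \emph{defect} of a configuration
$x$ is a site $v$ with $x(v)\ne z(v)$. The plan is to create a defect,
freeze it, let the rest of the graph mix, and repeat. This produces a
configuration in $\X$ with more defects than the chain can remove in time
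$T$.

\subsection{Freezing a Few Sites}\label{sec:setup}

The notation of this subsection is used for the rest of the paper. All
our lower bounds concern large $n$ and are smaller than $n\ln n$, so we
assume that $n\ge100$ and $\tau\le n\ln n$. Then \eqref{eq:mixed} holds
with $T=1+\tau/n$. Let
\[
   m=\lceil2e^T\rceil\qquad\text{and}\qquad r=\lceil e^2\Delta T\rceil
   \enspace.
\]
Since $T\ge1$ and $\Delta\ge2$, we have $m+1\le3e^T$ and
$14T\le r\le9\Delta T-1$. These choices give two facts, valid for every
start in $\X$.
\begin{enumerate}
\item[(F1)] If $|F|\le m$, then with probability at least $9/10$ the
configurations $X_T$ and $X^F_T$ agree at all sites at distance at least
$r$ from $F$. This follows from Lemma~\ref{lem:cone}(a), because
$me^{-r}\le3e^{-13T}<1/10$.
\item[(F2)] If $|F|=m$, then the probability that all clocks in $F$ ring
by time $T$ is $(1-e^{-T})^m\le e^{-2}$.
\end{enumerate}

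For each $x\in\X$, fix a finite sequence of moves $\gamma(x)$ that starts
at $x$ and changes every site at least once. It exists because the chain
is irreducible and every site takes two different spins in $\X$.

We will obtain lower bounds on $Te^T$, and convert them using
\begin{equation}\label{eq:invert}
   Te^T\ge a\ge e\quad\Longrightarrow\quad T\ge\ln a-\ln\ln a\enspace.
\end{equation}
Indeed, either $T>\ln a$ or $e^T\ge a/\ln a$.

\subsection{Planting Defects in Layers}

\begin{proof}[Proof of Theorem~\ref{thm:concentrated}]
By enlarging $C$, we may assume that $D\ge54e\Delta$, and hence that
$n\ge100$. We show that $D<m(2r+1)$. This gives $Te^T\ge D/(54\Delta)$,
and the theorem then follows from \eqref{eq:invert}. Suppose instead that
$D\ge m(2r+1)$.

Choose a site $s$ that is at distance $D$ from some other site. For
$i\in\{0,\dots,D\}$, \emph{layer} $i$ is the nonempty set of sites at
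distance $i$ from $s$. Let $t_i$ be the position in $\gamma(z)$ of the
first move in layer $i$. These numbers are distinct. Let $I_i$ be the
largest interval in $\{0,\dots,D\}$ that contains $i$ and on which
$t_j\le t_i$.

Among the first $t_i$ moves of $\gamma(z)$, keep those made in the layers
of $I_i$, and call the resulting sequence $\gamma_i$. The layers
bordering $I_i$ do not change during the first $t_i$ moves. Therefore
$\gamma_i$ can be performed from any configuration that agrees with $z$
on the layers within distance one of $I_i$. It changes only layers in
$I_i$, and its last move creates a defect in layer $i$.

Go through the indices in order of increasing $t_i$, and select $i$ if
its distance from $I_j$ exceeds $r$ for every $j$ selected before it. An
index that comes after $j$ is not in $I_j$, so each selected index causes
at most $2r$ rejections. Thus at least $(D+1)/(2r+1)\ge m$ indices are
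selected. Let $i_1,\dots,i_m$ be the first $m$ of them, in order.

We plant defects in these layers in reverse order. Suppose that $y\in\X$
has a set $F$ of defects, one in each of the layers $i_{a+1},\dots,i_m$.
(At first $a=m$, $F=\emptyset$ and $y=z$.) Start $X$ and $X^F$ at $y$. By
\eqref{eq:mixed},
\begin{equation}\label{eq:sixth}
   \Pr\{X_T=z\}\ge1/2-1/3=1/6\enspace.
\end{equation}
Together with (F1), this shows that with positive probability $X^F_T$
agrees with $z$ at all sites at distance at least $r$ from $F$. By the
selection rule, these sites include all layers within distance one of
$I_{i_a}$. From such a value of $X^F_T$ we can perform $\gamma_{i_a}$,
which keeps the defects in $F$ and adds one in layer $i_a$.

After $m$ rounds we have a configuration $y\in\X$ with at least $m$
defects. Starting from $y$, (F2) gives $\Pr\{X_T=z\}\le e^{-2}<1/6$,
which contradicts \eqref{eq:sixth}.
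\end{proof}

\section{Lower Bounds for General Dynamics}\label{sec:general}

This section removes all assumptions on $\pi$.

\begin{thm}\label{thm:lower}
For every $\Delta\ge2$ there is an $n_0$ such that every local dynamics
on a graph with $n\ge n_0$ vertices and maximum degree at most $\Delta$
has $\tau\ge(n\ln\ln n)/(23\Delta)$.
\end{thm}

The proof has two parts. First we show that a faster dynamics leaves
almost every site with its initial spin. Then we adapt the planting
argument of Section~\ref{sec:concentrated} to work under this much weaker
form of concentration.

\subsection{Few Sites Move}

\begin{lem}\label{lem:few}
Fix $\Delta$, let $n$ be sufficiently large, and suppose that
$T\le1+(\ln\ln n)/(23\Delta)$. If $X_0=z\in\X$, then the expected number
of sites at which $X_T$ differs from $z$ is at most
$n\exp(-(\ln n)^{1/30})$.
\end{lem}

\begin{proof}
Let $f_v(x)$ be the indicator that $x(v)\ne z(v)$, and let
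\[
   H_t=\frac1n\sum_{v\in V}f_v(X_t)\qquad\text{and}\qquad
   \mu(t)=\E[H_t]\enspace.
\]
We show that $\mu$ is nearly constant on $[T,T+1]$, and then extrapolate
back to $\mu(0)=0$.

Let $t\in[T,T+1]$ and $\rho=\lfloor(\ln n)/(4\ln\Delta)\rfloor$. For
large $n$ we have $\rho\ge(\ln n)/(5\ln\Delta)$ and
$e\Delta t/\rho\le\Delta^{-5}$, so $(e\Delta t/\rho)^\rho\le1/n$. Let
$F(v)$ be the set of sites at distance at least $\rho$ from $v$. By
Lemma~\ref{lem:cone}(b), $f_v(X_t)$ differs from $f_v(X^{F(v)}_t)$ with
probability at most $1/n$. The latter variable depends only on the clocks
and marks outside $F(v)$, so it is independent of $f_u(X^{F(u)}_t)$ when
$\dist(u,v)\ge2\rho$. For such pairs, $f_u(X_t)$ and $f_v(X_t)$ therefore
have covariance at most $4/n$. For each $v$, there are at most
$\Delta^{2\rho}\le\sqrt n$ remaining sites $u$. Hence
\[
   \Var(H_t)\le n^{-1/2}+4/n\le2n^{-1/2}\enspace.
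\]
By Chebyshev's inequality, $|H_t-\mu(t)|\le5n^{-1/4}$ with probability at
least $23/25$. If $|\mu(t)-\mu(T)|$ exceeded $10n^{-1/4}$, then the
distributions of $H_t$ and $H_T$ would be at distance at least $21/25$.
By \eqref{eq:mixed}, their distance is at most $2/3$. Therefore
\begin{equation}\label{eq:flat}
   |\mu(t)-\mu(T)|\le10n^{-1/4}\le n^{-1/5}
   \qquad\text{for all $t\in[T,T+1]$}\enspace.
\end{equation}

Next we bound the derivatives of $\mu$, by the count that is used for
iterated commutators in quantum spin systems~\cite{robinson,bouch}. The
generator of $(X_t)$ is $\gen=\sum_w\gen_w$, where
\[
   \gen_wf(x)=\sum_{a\in Q}\kappa_w(x,a)\bigl(f(x^{w,a})-f(x)\bigr)
\]
and $x^{w,a}$ is $x$ with the spin of $w$ replaced by $a$. Suppose that
$f\colon Q^V\to\mathbb R$ depends only on the spins in a set $S$. If
$w\notin S$, then $\gen_wf=0$. If $w\in S$, then $\gen_wf$ depends on at
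most $|S|+\Delta$ spins, and $\max|\gen_wf|\le2\max|f|$. So $\gen^qf_v$
is a sum of at most $\prod_{i=0}^{q-1}(1+i\Delta)\le\Delta^qq!$ nonzero
terms, each at most $2^q$ in absolute value. It follows that
\[
   |\mu^{(q)}(t)|=\Bigl|\frac1n\sum_{v\in V}\E[\gen^qf_v(X_t)]\Bigr|
   \le(2\Delta)^qq!\qquad\text{for all $q\ge1$ and $t\ge0$}\enspace.
\]

Apply Lemma~\ref{lem:extrapolate} to $g=\mu-\mu(T)$ with $M=2\Delta$, so
that $J=\lceil16\Delta T\rceil$. Since $(16\ln4)/23<0.965$,
\[
   4^J\le4^{16\Delta+1}(\ln n)^{0.965}\enspace.
\]
By \eqref{eq:flat}, we may take
$k=\lfloor4^{-J}(\log_2n)/5\rfloor\in\Omega((\ln n)^{0.035})$. For large
$n$ this gives $\mu(T)=|g(0)|\le2^{-k}\le\exp(-(\ln n)^{1/30})$.
\end{proof}

\subsection{Planting Defects Without a Dominant Configuration}

The chain may no longer return to one particular configuration after each
round of planting. We therefore do not know in advance which sequence
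$\gamma(x)$ the next round will use. To deal with this, we plant each
defect at a site that the beginning of $\gamma(x)$ is unlikely to
approach when $x$ is random.

\begin{lem}\label{lem:plant}
Let $\nu$ be a distribution on $\X$ with $\|\nu-\pi\|\le1/3$, let
$z\in Q^V$, and let $0\le L\le\ln n$. If a sample from $\nu$ differs from
$z$ at no more than $ne^{-L}$ sites in expectation, then
\[
   L\le40\,\Delta\ln\Delta\cdot Te^T\enspace.
\]
\end{lem}

\begin{proof}
Let $\lambda=12m\Delta^{r+1}$. The bounds on $m$ and $r$ from
Section~\ref{sec:setup} give
\[
   \ln\lambda\le\ln36+T+9\Delta T\ln\Delta\le13\Delta T\ln\Delta\enspace,
\]
so it is enough to prove that $L<(m+1)\ln\lambda$. Suppose not. By
\eqref{eq:mixed},
\begin{equation}\label{eq:nu}
   \|P_T(y,\cdot)-\nu\|\le2/3\qquad\text{for all $y\in\X$}\enspace.
\end{equation}

Call a site \emph{busy} if it is a defect with $\nu$-probability greater
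than $1/(10m)$. The number $b$ of busy sites is at most $10mne^{-L}$. For
$0\le j\le m$, put $k_j=\lambda^j(b+1)$. Since $ne^{-L}\ge1$, we have
$b+1\le\lambda ne^{-L}$, and hence $k_m\le\lambda^{m+1}ne^{-L}\le n$.

For $x\in\X$, let $S_j(x)$ consist of the first $k_j$ distinct sites that
$\gamma(x)$ changes. Call a site $v$ \emph{$j$-exposed} if
\[
   \nu\{x:\dist(v,S_j(x))\le r\}>\frac1{10m}\enspace.
\]
For each $x$, at most $k_j\Delta^{r+1}$ sites are within distance $r$ of
$S_j(x)$. So there are at most $10mk_j\Delta^{r+1}$ sites that are
$j$-exposed. Also, a $(j-1)$-exposed site is $j$-exposed.

We claim that, for each $j=m,m-1,\dots,0$, some $y\in\X$ has a set $F$ of
$m-j$ defects, none of which is busy or $j$-exposed. This is trivial for
$j=m$. Given such $y$ and $F$ for some $j\ge1$, start $X$ and $X^F$ at
$y$. No site of $F$ is $j$-exposed, so \eqref{eq:nu} and the union bound
give
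\[
   \Pr\{\dist(F,S_j(X_T))\le r\}\le\frac1{10}+\frac23\enspace.
\]
The event in (F1) fails with probability at most $1/10$, and
$1/10+2/3+1/10<1$. Hence there are configurations $x,x'\in\X$, possible
values of $X_T$ and $X^F_T$, such that
\begin{enumerate}
\item $x'$ agrees with $y$ on $F$;
\item $x'$ agrees with $x$ at all sites at distance at least $r$ from
$F$; and
\item $\dist(F,S_j(x))\ge r+1$.
\end{enumerate}
In particular, $x$ and $x'$ agree on $S_j(x)$ and on all its neighbours.

The number of sites that are busy or $(j-1)$-exposed is at most
\[
   b+10m\Delta^{r+1}k_{j-1}<\lambda k_{j-1}=|S_j(x)|\enspace,
\]
so some $v\in S_j(x)$ is neither. Consider the moves of $\gamma(x)$ up to
and including the first move at $v$. All of them are made in $S_j(x)$.
They can therefore be performed from $x'$ as well, and they leave $F$
untouched. The spins of $v$ just before and just after the last of these
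moves are different, so at one of these two moments $v$ is a defect. The
configuration at that moment, with the set $F\cup\{v\}$, proves the claim
for $j-1$.

Taking $j=0$, we obtain $y\in\X$ with a set $F$ of $m$ defects, none of
them busy. Consider the event that some site of $F$ is a defect. Its
probability under $\nu$ is at most $1/10$. By (F2), its probability under
$P_T(y,\cdot)$ is at least $1-e^{-2}$. Since $1-e^{-2}-1/10>2/3$, this
contradicts \eqref{eq:nu}.
\end{proof}

\subsection{Combining the Two Parts}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\tau<(n\ln\ln n)/(23\Delta)$, so that
$T\le1+(\ln\ln n)/(23\Delta)$. Fix any $z\in\X$ and let
$\nu=P_T(z,\cdot)$. By \eqref{eq:mixed} and Lemma~\ref{lem:few}, the
hypotheses of Lemma~\ref{lem:plant} hold with $L=(\ln n)^{1/30}$. Since
$\Delta\ge2$, we get
\[
   (\ln n)^{1/30}\le40\,\Delta\ln\Delta\cdot Te^T
   \in O\bigl((\ln n)^{1/46}\ln\ln n\bigr)\enspace,
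\]
which is false for all sufficiently large $n$.
\end{proof}

Theorems~\ref{thm:diameter} and~\ref{thm:lower} together determine the
order of the smallest possible mixing time.

\begin{cor}\label{cor:main}
Fix $\Delta$ and $c$. On every connected $n$-vertex graph with maximum
degree at most $\Delta$ and diameter at most $(\ln n)^c$, the smallest
mixing time of a local dynamics is $\Theta(n\log\log n)$, where the
implied constants depend only on $\Delta$ and $c$.
\end{cor}

Finally, Lemma~\ref{lem:plant} with $\nu=\pi$ and $L=\varepsilon\ln n$,
followed by \eqref{eq:invert}, shows that even the leading constant in
Theorem~\ref{thm:binary} cannot be improved by a dynamics whose typical
configurations have few defects.

\begin{cor}
Fix $\Delta$ and $\varepsilon\in(0,1]$. If a sample from $\pi$ differs
from some fixed configuration at no more than $n^{1-\varepsilon}$ sites
in expectation, then $\tau\ge n(\ln\ln n-\ln\ln\ln n-O(1))$, where the
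implied constant depends only on $\Delta$ and $\varepsilon$.
\end{cor}

\appendix

\section{Proof of Lemma~\ref{lem:extrapolate}}\label{app}

Let $\ell=1/(8M)$. We first move a bound on $g$ to the left by a distance
$\ell$.

\begin{lem}\label{lem:step}
Let $a\ge\ell$ and let $q$ be a positive integer. If $|g|\le2^{-4q}$ on
$[a,a+\ell]$, then $|g|\le2^{-q}$ on $[a-\ell,a]$.
\end{lem}

\begin{proof}
Let $t_i=a+i\ell/q$ for $i\in\{1,\dots,q\}$, and fix $t\in[a-\ell,a]$.
Lagrange's interpolation formula with remainder gives
\[
   g(t)=\sum_{i=1}^qg(t_i)\prod_{j\ne i}\frac{t-t_j}{t_i-t_j}
   +\frac{g^{(q)}(\xi)}{q!}\prod_{j=1}^q(t-t_j)
\]
for some $\xi\in[a-\ell,a+\ell]$. We have
$|t-t_j|\le(q+j)\ell/q\le2\ell$. So the last term has absolute value at
most $(2M\ell)^q=4^{-q}\le2^{-q}/2$, and
\[
   \prod_{j\ne i}\Bigl|\frac{t-t_j}{t_i-t_j}\Bigr|
   \le\frac{(2q)!/(q!\,q)}{(i-1)!\,(q-i)!}
   =\binom{2q}{q}\binom{q-1}{i-1}\enspace.
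\]
These bounds add up, over all $i$, to at most $8^q/2$. Hence the sum in
the interpolation formula has absolute value at most
$2^{-4q}\cdot8^q/2=2^{-q}/2$.
\end{proof}

To prove Lemma~\ref{lem:extrapolate}, observe that
$J=\lceil T/\ell\rceil$ and $2\ell\le1$, so $[J\ell,(J+1)\ell]$ is
contained in $[T,T+1]$. Using Lemma~\ref{lem:step} repeatedly, we find
that
\[
   |g|\le2^{-k4^j}\quad\text{on $[j\ell,(j+1)\ell]$}
   \qquad\text{for $j=J,J-1,\dots,0$}\enspace.
\]
The case $j=0$ gives $|g(0)|\le2^{-k}$.\qed

\end{document}
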